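\documentclass[pre,onecolumn]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Geometrogenesis in graphs of constant Ollivier-Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random geometric graphs inherit their curvature from the manifold in which they are sprinkled. The inverse problem asks whether curvature can create the manifold. Here we show that it can. Consider any graphs whose Ollivier curvature is asymptotically constant across small scales, whose balls grow as a real power $D$ of the radius, and whose clustering is at least Euclidean. No underlying space is assumed. We prove that $D$ is an integer, and that the continuum limits of such graphs are exactly the closed smooth gradient Ricci solitons. These are Einstein manifolds if the curvature is nonpositive or $D\le3$. It follows that the maximum-entropy ensemble defined by the three constraints is equivalent, in the continuum limit, to an ensemble of random geometric graphs on these manifolds.
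\end{abstract}

\maketitle

\section{Introduction}

Every smooth space can be approximated by graphs, but very few graphs approximate a smooth space. In network science, this is why one looks for intrinsic tests of latent geometry~\cite{krioukov}. In quantum gravity, it is the main difficulty of any approach that starts from a discrete structure~\cite{trugenberger}. The structure has to arrange itself into a manifold that has an integer dimension and a quadratic line element, and that solves Einstein's equations.

Van der Hoorn, Cunningham, Lippner, Trugenberger, and Krioukov~\cite{hoorn,hoorn2} proved that the mesoscopic Ollivier curvature~\cite{ollivier} of random geometric graphs (RGGs) converges to the Ricci curvature of their manifold. Later work added convergence rates~\cite{trillos}, nonuniform densities~\cite{alp}, scalar curvature~\cite{hickok}, and a discrete Einstein-Hilbert action~\cite{kelly}. All these results start with a manifold. The authors of~\cite{hoorn} single out the inverse problem, geometrogenesis, as the much harder one that quantum gravity needs. They ask whether a maximum-entropy ensemble of graphs with fixed Ollivier curvature is equivalent in the continuum limit to RGGs on a manifold with the corresponding Ricci curvature.

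Here we solve the inverse problem for constant curvature prescribed across scales. Curvature alone cannot suffice, since the square lattice is flat and its limit is not Riemannian. We add two coarse conditions, one on the growth of balls and one on clustering. The graphs are then forced to converge, along subsequences, to smooth Riemannian manifolds $(M,g)$ with a smooth node density $e^{-V}$, and
\begin{equation}\label{eq:soliton}
\Ric+2\Hess V=\lambda g .
\end{equation}
Every closed connected solution of~\eqref{eq:soliton} arises in this way. For uniform density, \eqref{eq:soliton} is the Euclidean vacuum Einstein equation with a cosmological constant. We know of no earlier theorem that derives a smooth curved manifold from the Ollivier curvature of graphs.

Section~\ref{sec:curvature} reviews the closest earlier work and the definition of curvature, and Sec.~\ref{sec:constraints} introduces the constraints. The results are in Sec.~\ref{sec:results}, and their scope is discussed in Sec.~\ref{sec:discussion}. The appendices contain complete proofs.

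\section{Curvature without coordinates}\label{sec:curvature}

\subsection{Recognition theorems}

The classical result is due to Berestovskii and Nikolaev~\cite{nikolaev}. A locally compact length space with extendable geodesics and two-sided Alexandrov bounds on \emph{sectional} curvature is a Riemannian manifold with a $C^{1,\gamma}$ metric.

For \emph{Ricci} curvature, the existing theory works within RCD spaces, which by definition have a linear heat flow and a semiconvex entropy. Sturm~\cite{sturm} defined upper Ricci bounds for them, and Erbar and Sturm~\cite{erbar} showed that an RCD cone with such a bound is Euclidean. Honda and Zhang~\cite{honda}, following Anderson and Cheeger~\cite{anderson}, obtained a manifold structure from a positive injectivity radius. Bounds on Ollivier curvature do not imply the RCD condition, because every normed space has zero Ollivier curvature. The splitting theorem and volume monotonicity, on which that theory rests, are therefore not available to us.

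For graphs of bounded degree, nonnegative Ollivier curvature of links implies polynomial growth~\cite{growth} and, in the transitive case, a quasi-isometry with some $\mathbb{Z}^k$~\cite{brena}. The emergence of a circle was observed in a model of random cubic graphs~\cite{circle}.

\subsection{Ollivier curvature}

By a \emph{space} $X$ we mean a compact geodesic metric space with a Borel probability measure $m$. By a \emph{graph} we mean a finite connected simple graph, with $m$ uniform on the nodes and with the distance $d$ equal to $\e$ times the hop count. In both cases $B(x,r)$ is the closed ball and $\mu_x^r$ is the normalized restriction of $m$ to it. Ollivier curvature at scale $r$ is
\begin{equation}
\kappa_r(x,y)=1-\frac{W(\mu_x^r,\mu_y^r)}{d(x,y)},
\end{equation}
where $W$ is the transportation distance with cost $d$. The mesoscopic curvature of~\cite{hoorn} is the case $r=d(x,y)$.

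On a closed smooth $D$-manifold with $m=e^{-V}\vol_g$, if $v$ is the unit vector at $x$ pointing to $y$, then~\cite{ollivier,alp}
\begin{equation}\label{eq:alp}
2(D+2)\frac{\kappa_r(x,y)}{r^2}=(\Ric+2\Hess V)(v,v)+O\big(r+d(x,y)\big).
\end{equation}
We call a closed connected smooth solution of~\eqref{eq:soliton} with $m(M)=1$ a \emph{soliton}. If $\lambda\le0$ or $D\le3$, every soliton is an Einstein manifold with constant $V$~\cite{ivey}.

\section{Mesoscopic constraints}\label{sec:constraints}

\subsection{General idea}

Fix real numbers $D>0$, $0<v_1<v_2$, $r_0>0$, and $\lambda$, and a continuous nondecreasing tolerance $\omega$ with $\omega(0)=0$. The first two constraints fix the volume growth and the curvature:
\begin{gather}
v_1r^D\le m(B(x,r))\le v_2r^D,\tag{V}\\
\left|2(D+2)\frac{\kappa_r(x,y)}{r^2}-\lambda\right|\le\omega\big(r+d(x,y)\big).\tag{K}
\end{gather}
Condition (V) by itself admits fractals of noninteger dimension. We also use the following weakening of (K):
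\begin{equation}
|\kappa_r(x,y)|\le Kr^2\quad\text{for some constant }K.\tag{K$_0$}
\end{equation}

The third constraint is suggested by Krioukov's argument that clustering implies geometry~\cite{krioukov}. The clustering coefficient $c_r(x)$ is the probability that two independent samples from $\mu_x^r$ are within distance $r$ of each other. We will see that (V) and (K$_0$) force $D$ to be an integer, so we can let $c_D$ be the value of this coefficient in Euclidean $\R^D$. For example, $c_3=15/32$. We require
\begin{equation}
c_r(x)\ge c_D-\omega(r).\tag{C}
\end{equation}
This constraint is used only through the Riesz rearrangement inequality and its equality case, due to Burchard~\cite{burchard}: \emph{in a $D$-dimensional normed space with Lebesgue measure, $c_r\le c_D$, with equality only if the norm is Euclidean.}

\subsection{Graph ensembles}

Let $\delta\ge\e$. A graph is \emph{$\delta$-admissible} if (V), (K), and (C) hold whenever $r$ and $d(x,y)$ lie in $[\delta,r_0]$. Nothing is required below the mesoscopic scale $\delta$, and nothing is required of the degrees. The continuum limit is $\e_n\le\delta_n\to0$. The \emph{maximum-entropy ensemble} is the uniform distribution on the $\delta_n$-admissible graphs with nodes $1,\dots,n$. Its definition does not mention any space.

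\section{Results}\label{sec:results}

\subsection{Metric spaces}

\begin{theorem}\label{thm:space}
Let a space $X$ satisfy {\rm(V)} and {\rm(K$_0$)} whenever $r$ and $d(x,y)$ lie in $(0,r_0]$.
\begin{enumerate}
\item[(a)] The exponent $D$ is an integer.
\item[(b)] If {\rm(C)} also holds, then $X$ is a closed Riemannian $D$-manifold and $m=e^{-V}\vol_g$. In suitable charts, $g$ and $V$ are $C^{1,\gamma}$ for every $\gamma<1$.
\item[(c)] If {\rm(C)} and {\rm(K)} hold, then $g$ and $V$ are smooth and satisfy~\eqref{eq:soliton}.
\end{enumerate}
\end{theorem}

Part (b) is an analogue of the Berestovskii-Nikolaev theorem for Ollivier's Ricci curvature.

\subsubsection{Proofs}

The proof has three steps.

First, we show that $X$ looks Euclidean under high magnification, uniformly in the point (Appendix~\ref{app:blowup}). The upper curvature bound makes the distance function almost subharmonic on $X\times X$. At typical points this produces enough harmonic functions to linearize the space. Transport from typical points then carries the conclusion to all points.

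Second, we obtain a rate (Appendix~\ref{app:rate}). Since $d(x,y)\approx W(\mu_x^r,\mu_y^r)$, a short distance is an average over a much larger ball. Comparing these averages on nested balls shows that the metric is almost translation invariant. The deviation from the nearest \emph{normed} space therefore decays like a power of the scale, which gives a H\"older continuous metric tensor.

Third, we linearize Ollivier curvature around a flat metric (Appendix~\ref{app:einstein}). In harmonic coordinates the result is a Laplacian, and iteration gives smoothness and~\eqref{eq:soliton}.

\subsection{Graphs and their ensembles}

Convergence below is in the measured Gromov-Hausdorff sense. The proofs are in Appendix~\ref{app:graphs}.

\begin{theorem}\label{thm:graphs}
Every sequence of $\delta_n$-admissible graphs with $\delta_n\to0$ has a subsequence that converges to a $D$-dimensional soliton with constant $\lambda$.

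Conversely, let $M$ be any such soliton. Sample $n$ points from $m$ and link those within distance $\e_n$, where $(\log n/n)^{1/D}\ll\e_n\ll1$. For suitable $v_1,v_2,r_0,\omega$ and $\delta_n\to0$, these RGGs are $\delta_n$-admissible with probability tending to one, and they converge to $M$ in probability.
\end{theorem}

\begin{theorem}\label{thm:ensemble}
Let $G_n$ be random graphs on $1,\dots,n$ whose laws are invariant under relabeling, and which are $\delta_n$-admissible with probability tending to one, where $\delta_n\to0$. Then $G_n$ can be coupled with a random soliton $M_n$ and with points $x_1,\dots,x_n$, which given $M_n$ are independent samples from its measure, so that
\begin{equation}\label{eq:coupling}
\max_{i,j}\big|d_{G_n}(i,j)-d_{M_n}(x_i,x_j)\big|\to0\quad\text{in probability.}
\end{equation}
For some $t_n\to0$, the coarse-grained graph with links $\{d_{G_n}(i,j)\le t_n\}$ and the RGG with links $\{d_{M_n}(x_i,x_j)\le t_n\}$ differ in a fraction of their links that tends to zero in probability.
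\end{theorem}

Theorem~\ref{thm:ensemble} applies to the maximum-entropy ensemble whenever that ensemble is nonempty. It then also applies to the Gibbs weights $e^{-\beta_nU(G)}$, where $U(G)$ is the infimum of the $\delta$ for which $G$ is $\delta$-admissible and $\beta_n\gg n^2$, because there are fewer than $2^{n^2}$ graphs.

As an example, let $D=2$ or $3$ and $\lambda>0$. The solitons are the quotients $S^D/\Gamma$ of the round sphere with $\Ric=\lambda g$. On them $m(B(x,r))/r^D\to|\Gamma|v_*$ as $r\to0$, where $v_*$ is the value for the sphere. Take $v_1<v_*<v_2<2v_*$, $\omega(s)=\sqrt s$, $r_0$ small, and $\e_n,\delta_n$ as in Theorem~\ref{thm:graphs}. Then the ensemble is nonempty, and $M_n$ is the round sphere.

\section{Discussion}\label{sec:discussion}

For constant curvature, these results reverse the implication proved in~\cite{hoorn}. The manifold, its differentiable structure, and its field equation all follow from constraints on hop distances and node counts.

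Two of the hypotheses cannot simply be dropped. The discrete torus $(\mathbb{Z}/L)^D$ with $\e=1/L$ and $D\ge2$ satisfies (V) and (K) with $\lambda=0$, but converges to an $\ell^1$ torus. Some isotropy condition such as (C) is therefore needed. Also, the scale $r_0$ may be arbitrarily small but must not shrink with $n$. Ricci-flat metrics on the K3 surface can converge to an orbifold, and so can sufficiently fine RGGs on them.

The equivalence in Theorem~\ref{thm:ensemble} holds after coarse graining, since the constraints leave the microscopic structure free. We have not treated ensembles that constrain curvature only on links or only in expectation. The questions in~\cite{hoorn} about phase transitions and Lorentzian signature are not addressed here.

\appendix

\section{Euclidean blow-ups}\label{app:blowup}

\subsection{Notation}

In Appendices~\ref{app:blowup}--\ref{app:einstein}, $X$ satisfies (V) and (K$_0$). The letters $C,c$ denote positive constants, and $\e$ no longer denotes a link weight. Put
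\[
A_rf(x)=\int f\,d\mu_x^r,\qquad \Delta_r=A_r-1,\qquad d_z=d(z,\cdot).
\]
We use three standard facts.

A doubling measure on a geodesic space satisfies $m(B(x,r)\setminus B(x,r-t))\le C(t/r)^a\,m(B(x,r))$ for some $a>0$ and all $0<t<r$~\cite{buckley}. Hence spheres are null, and $\|\mu_x^r-\mu_y^r\|_\TV\le C(d(x,y)/r)^a$. It also follows that $\mu_x^r$, $\kappa_r$, and $c_r$ converge under measured Gromov-Hausdorff convergence to such a space.

By Kantorovich duality, $W(\mu_x^r,\mu_y^r)$ is the maximum of $A_rf(y)-A_rf(x)$ over 1-Lipschitz $f$. Since $X$ is geodesic, $A_rf$ is $(1+Kr^2)$-Lipschitz for such $f$.

The measure $\pi_r=r^{-D}m(B(\cdot,r))\,m$ is comparable to $m$, and
\begin{equation}\label{eq:parts}
\int\chi\,\Delta_rf\,d\pi_r=-\frac1{2r^D}\iint_{d(x,y)\le r}\big(\chi(x)-\chi(y)\big)\big(f(x)-f(y)\big)\,dm\,dm .
\end{equation}
The analogous identity holds for $A_r\otimes A_r$ on $X\times X$.

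A \emph{blow-up along $(x_k,r_k)$}, where $r_k\to0$, is a pointed limit $(Y,o)$ of a subsequence of $(X,d/r_k,m/r_k^D,x_k)$. Blow-ups exist by Gromov's compactness theorem. They are \emph{flat}, by which we mean that they are proper and geodesic, satisfy (V) for all $r>0$, and have $\kappa_r(x,y)=0$ for all $r,x,y$. A blow-up of uniformly Lipschitz functions $u_k$ is a subsequential limit of $(u_k-u_k(x_k))/r_k$. We call $u$ \emph{harmonic} if $A_su=u$ for all $s>0$.

\subsection{Flat spaces with enough harmonic functions}

\begin{lemma}\label{lem:normed}
Let $Y$ be flat. Suppose that $d(x,y)=\sup\{u(y)-u(x)\}$ for all $x,y$, where $u$ ranges over the harmonic 1-Lipschitz functions. Then $D$ is an integer, and $Y$ is a $D$-dimensional normed space with a multiple of Lebesgue measure.
\end{lemma}

\begin{proof}
\emph{Embedding.} Let $\mathcal H$ be the space of Lipschitz harmonic functions vanishing at $o$, normed by $\Lip$. It is finite dimensional by Li's argument~\cite{li}, which we recall. On a $k$-dimensional subspace, the form $Q_R(u)=\int_{B(o,R)}u^2\,dm$ has determinant $O(R^{k(D+2)})$. So $\det Q_{2R}\le2^{k(D+3)}\det Q_R$ for some large $R$. A $Q_{2R}$-orthonormal basis then satisfies $\sum_iQ_R(u_i)\ge2^{-D-3}k$. The mean value property gives $\sum_iu_i^2\le CR^{-D}$ on $B(o,R)$, whence $k\le C$.

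By hypothesis, evaluation embeds $Y$ isometrically in the normed space $\mathcal H^*$. Each $x\in Y$ is the barycenter of every $\mu_x^r$. Let $Z\subset\mathcal H^*$ be a limit of the sets $Y/R_j$, with their rescaled measures, for some $R_j\to\infty$. Then $Z$ is flat and has the same barycenter property.

Let $e$ be an exposed point of the unit ball of $\mathcal H^*$. Thus there is $\xi\in\mathcal H$ of norm one such that $\xi(w)=\|w\|$ exactly when $w\in[0,\infty)e$. Call the direction of $e$ \emph{up}.

\emph{$Z$ contains a vertical pair.} Given $\eta>0$, pick $x,y\in Y$ at distance $\ell>0$ with $\xi(y-x)\ge(1-\eta)\ell$. We have
\[
\int_{R_j}^{2R_j}m\big(B(x,R)\triangle B(y,R)\big)\,dR\le C\ell R_j^D,
\]
so $\|\mu_x^R-\mu_y^R\|_\TV\le C\ell/R$ for some $R\in[R_j,2R_j]$. Take an optimal plan that leaves the common mass in place. Its cost is $\ell$, and pairs $(x',y')$ at distance below $cR$ contribute at most $\ell/2$. By the barycenter property, the mean of $\|y'-x'\|-\xi(y'-x')$ is at most $\eta\ell$. Hence some pair at distance at least $cR$ has $\xi(y'-x')\ge(1-2\eta)\|y'-x'\|$. Letting $j\to\infty$ and then $\eta\to0$, we find $x,y\in Z$ with $y-x\in(0,\infty)e$.

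\emph{$Z$ is invariant under vertical translations.} Let $x,y$ be any such pair. Along a geodesic of $Z$ from $x$ to $y$, the function $\xi$ grows at unit speed, so the segment $[x,y]$ lies in $Z$. Likewise, an optimal plan from $\mu_x^\rho$ to $\mu_y^\rho$ has cost $\xi(y-x)$, so it moves mass only upward. The supports of these measures are the closed balls. Therefore
\begin{equation}\label{eq:vertical}
\text{the balls $B(x,\rho)$ and $B(y,\rho)$ of $Z$ meet the same vertical lines, for every $\rho$.}
\end{equation}
Suppose that the vertical line through $x$ has a highest point in $Z$, and call it $y$. Let $\rho=\|y-x\|/4$, let $P$ be a linear projection with kernel $\R e$, and put $G(z)=\xi(z)-M|P(z-y)|^2$ for a Euclidean norm $|\cdot|$. As $M\to\infty$, the maximizers of $G$ on $B(y,\rho)$ tend to $y$. Fix $M$ so that a maximizer $y_*$ is interior. By~\eqref{eq:vertical}, $y_*-\frac r2e\in Z$ for small $r$. On a ball of radius $cr$ around that point, $G\le G(y_*)-r/4$. Hence $\Delta_rG(y_*)\le-cr$. But the barycenter property gives $\Delta_rG(y_*)\ge-CMr^2$, a contradiction.

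By symmetry there is no lowest point either, so the whole line lies in $Z$. Now~\eqref{eq:vertical}, with $\rho$ arbitrary and $y$ far along the line in either direction, gives $Z+\R e=Z$.

\emph{Conclusion.} The exposed points span $\mathcal H^*$, so $Z=\mathcal H^*$, and (V) gives $\dim\mathcal H^*=D$. If $Y\ne\mathcal H^*$, some open Euclidean ball misses $Y$ and touches it at a point $y$. The coordinate along the outer normal at $y$ is at least $-Cr^2$ on $B(y,r)$ and has mean zero. So half of the mass of $B(y,r)$ lies in a slab of width $Cr^2$. By (V), this mass is $O(r^{D+1})$, a contradiction. Thus $Y=\mathcal H^*$.

Finally, $\int_{B(x,r)}(z-x)\,dm(z)=0$ for all $x$ and $r$. Dividing by $r^{D+2}$ and letting $r\to0$ shows that the distributional gradient of $m$ vanishes.
\end{proof}

\subsection{Producing harmonic functions}

Fix a countable set $\mathcal D$ that is uniformly dense in the 1-Lipschitz functions on $X$. For $f\in\mathcal D$ put
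\[
e_f(y,r)=\frac1r\int_0^{r_0/8}|\Delta_rA_Rf(y)|\,dR .
\]
The integrand is at most $Cr$, and $e_f(\cdot,r)$ is $(C/r)$-Lipschitz.

\begin{lemma}\label{lem:criterion}
Suppose that $e_f(y_k,sr_k)\to0$ for all $f\in\mathcal D$, all rational $s>0$, and all $y_k$ with $d(y_k,x_k)=O(r_k)$. Then every blow-up along $(x_k,r_k)$ satisfies the hypothesis of Lemma~\ref{lem:normed}.
\end{lemma}

\begin{proof}
Let $y\ne y'$ in the blow-up $Y$ be limits of $y_k,y_k'$, and fix small $\rho,\eta>0$. Since
\[
\int_0^\infty m\big(B(y_k,R)\triangle B(y_k',R)\big)\,dR\le d(y_k,y_k'),
\]
we have $\|\mu_{y_k}^R-\mu_{y_k'}^R\|_\TV\le C_\rho\,d(y_k,y_k')$ for at least half of the $R\in[\rho/2,\rho]$. By the hypothesis and a diagonal argument, we can pick $R_k$ in this half so that $\Delta_{sr_k}A_{R_k}f=o(r_k)$ for all $f\in\mathcal D$ and rational $s$, along countably many sequences whose limits are dense in $Y$. All blow-ups of $A_{R_k}f$ are then harmonic and $(1+K\rho^2)$-Lipschitz.

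Up to additive constants, finitely many $f\in\mathcal D$ approximate every 1-Lipschitz function within $\eta/C_\rho$. Along a subsequence, one of them satisfies
\[
A_{R_k}f(y_k')-A_{R_k}f(y_k)\ge(1-K\rho^2-\eta)\,d(y_k,y_k').
\]
Pass to the limit, and let $\rho,\eta\to0$.
\end{proof}

To estimate $e_f$ we smooth the boundary of the ball. Let $\psi$ be a fixed smooth even probability density on $[-1,1]$, rescaled to $[-Lr,Lr]$. For Lipschitz $f$ put
\[
F_f(y,R)=\int_{B(y,R)}f\,dm,\qquad G_f=F_f-F_f*\psi,\qquad J(y,R)=\frac1r\,m\{z:|d_z(y)-R|\le(L+1)r\},
\]
where the convolution is in $R$. Then $\int J\,dR\le2L+2$, and
\begin{equation}\label{eq:J}
|F_f(y',R)-F_f(y,R)|+|G_f(y',R)|\le Cr\,J(y,R)\quad\text{for }y'\in B(y,r).
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $r=r_k\to0$, and let $\nu_k$ be probability measures on $X$. Suppose that
\begin{enumerate}
\item[(i)] $\iint_{d(y,z)\le r_0/4}|\Delta_rd_z(y)|\,dm(z)\,d\nu_k(y)=o(r)$, and
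\item[(ii)] for each Lipschitz $f$ and each $L$, $\ r^{-1}\big(A_r|G_f(\cdot,R)|\big)(y)\to0$ in the measure $d\nu_k(y)\,dR$ on $X\times(0,r_0/8)$.
\end{enumerate}
Then $\int e_f(y,r)\,d\nu_k(y)\to0$ for all $f\in\mathcal D$.
\end{lemma}

\begin{proof}
Write $F_f*\psi=\int\Theta(R-d_z(y))f(z)\,dm(z)$, where $\Theta'=\psi$. Taylor's formula gives
\[
\Delta_r(F_f*\psi)(y,R)=-\int\psi(R-d_z(y))\,\Delta_rd_z(y)\,f(z)\,dm(z)
\]
up to an error of $L^1(dR)$ norm at most $Cr^2\|\psi'\|_1\le Cr/L$. Using (i) and (ii) and then letting $L\to\infty$, we get $\Delta_rF_f/r\to0$ in measure.

Now $A_Rf=F_f/F_1$. By~\eqref{eq:J} with $L=1$, for $R$ bounded away from zero,
\[
|\Delta_rA_Rf|\le C\big(|\Delta_rF_f|+|\Delta_rF_1|+r^2J^2\big).
\]
Since $J$ is bounded in $L^1$, the bounded function $\Delta_rA_Rf/r$ tends to zero in measure, and hence in $L^1$.
\end{proof}

\subsection{From typical points to all points}

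\begin{proposition}\label{prop:euclid}
The exponent $D$ is an integer. If {\rm(C)} holds, every blow-up of $X$ is Euclidean $\R^D$ with a multiple of Lebesgue measure.
\end{proposition}

\begin{proof}
\emph{Typical points.} We check Lemma~\ref{lem:reduce} for $\nu_k=m$. Let $S_r=(A_r\otimes A_r)d-d$ on $X\times X$. A product measure is a coupling, so $S_r\ge-Kr^2d$ where $d\le r_0$. Apply~\eqref{eq:parts} on $X\times X$ with a Lipschitz cutoff equal to one on $\{d\le r_0/2\}$ and to zero on $\{d\ge r_0\}$. It shows that the weighted integral of $S_r$ is $O(r^2)$. Hence
\[
\iint_{d\le r_0/2}|S_r|\,dm\,dm\le Cr^2 .
\]
We may pass to a subsequence with $\sum r_k<\infty$. Then for almost every $(y,z)$ with $d(y,z)\le r_0/4$, the averages of $|S_{sr_k}|/r_k$ over $B(y,jr_k)\times B(z,jr_k)$ tend to zero for all rational $s,j>0$. So every joint blow-up $u$ of $d$ at $(y,z)$, a Lipschitz function on a product $Y\times Y'$ of blow-ups, satisfies $(A_s\otimes A_s)u=u$ for all $s$. This gives
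\[
|u(y_1,z_1)-u(y_2,z_1)-u(y_1,z_2)+u(y_2,z_2)|\le W(\mu_{y_1}^s,\mu_{y_2}^s)\,\|\mu_{z_1}^s-\mu_{z_2}^s\|_\TV .
\]
The first factor is $d(y_1,y_2)$, and the second tends to zero as $s\to\infty$. Thus $u(y,z)=u_1(y)+u_2(z)$, and $\Delta_su_1=-\Delta_su_2$ is constant. By~\eqref{eq:parts} with a cutoff at a large scale, this constant is zero. Hence $\Delta_rd_z(y)/r\to0$ almost everywhere, and (i) follows by bounded convergence.

For each $y$, the function $F_f(y,\cdot)$ has bounded variation. It is differentiable at almost every $R$, and there $G_f(y,R)=o(r)$. Outside the set $\{J>M\}$, of measure $O(1/M)$, \eqref{eq:J} allows us to truncate $|G_f|/r$ at $CM$ before applying $A_r$. The truncation tends to zero in $L^1$, and $A_r$ is uniformly bounded on $L^1(m)$. This proves (ii).

So $\int e_f(\cdot,r)\,dm\to0$ as $r\to0$. Any $r_k\to0$ has a subsequence along which $\int e_f(\cdot,sr_k)\,dm$ is summable for all $f\in\mathcal D$ and rational $s$. For almost every $z$, the averages of $e_f(\cdot,sr_k)$ over $B(z,jr_k)$ then tend to zero for every $j$. By the Lipschitz bound, so do the suprema. Lemmas~\ref{lem:normed} and~\ref{lem:criterion} show that $D$ is an integer and that all blow-ups along $(z,r_k)$ are normed spaces. If (C) holds, they are Euclidean.

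\emph{All points.} Assume (C), and let $y_k\in X$ and $r=r_k\to0$ be arbitrary. We check Lemma~\ref{lem:reduce} for $\nu_k=\delta_{y_k}$, passing to subsequences freely. We may assume that $y_k\to y_\infty$, that the rescaled spaces along $(y_k,r_k)$ converge to $Y$, and that the blow-ups along $(z,r_k)$ are Euclidean for almost every $z$.

Let $d(y_k',y_k)=O(r_k)$, and let $h$ be a blow-up of $d_{y_k'}$ at such a $z\ne y_\infty$. It is 1-Lipschitz on $\R^D$, and from every $p$ there is a ray $p-te$, $|e|=1$, along which it decreases at unit speed. Therefore
\[
h(q)\le h(p)-t+|q-p+te|\to h(p)+e\cdot(q-p)\quad\text{as }t\to\infty,
\]
so $h$ is concave. Hence the positive part of $\Delta_{sr}d_{y_k'}/r$ tends to zero in $L^1$. Its integral against $\pi_{sr}$ is zero, so the negative part tends to zero too. Along a subsequence, $\Delta_sh(0)=0$ for almost every $z$ and all integers $s\ge1$. Then $h$ is linear, with unit slope.

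Do this simultaneously for countably many sequences $y_k'$ whose limits are dense in $Y$. For almost every $z$, each joint blow-up $u$ of $d$ on $Y\times\R^D$ is then affine in the second variable. The slope does not depend on the first variable, because $u(y_1,\cdot)-u(y_2,\cdot)$ is bounded. So $u(y,p)=u_1(y)+e\cdot p$. Consequently \emph{every} coupling of $\mu_{y_k}^r$ and $\mu_z^r$ has cost $d(y_k,z)+\Delta_rd_z(y_k)+o(r)$. If $d(y_\infty,z)<r_0$, then (K$_0$) forces $\Delta_rd_z(y_k)=o(r)$. This proves (i).

For (ii), it suffices to show that $\|G_f(y_k',\cdot)\|_{L^1}=o(r)$ for every sequence $y_k'$ as above. There is a bounded, compactly supported, odd function $\zeta$, independent of $r$, such that
\[
G_f(y_k',R)=\int G^z(R)\,dm(z),\qquad G^z(R)=\int_{B(z,jr)}\zeta\!\left(\frac{R-d(y_k',w)}r\right)\frac{f(w)\,dm(w)}{m(B(w,jr))}
\]
for any $j$. We always have $\|G^z\|_{L^1}\le Cr$. For almost every $z$, the blow-ups of $d_{y_k'}$ are linear with unit slope. So $\|G^z\|_{L^1}/r\to|f(z)|\,\|\zeta*p_j\|_{L^1}$, where $p_j$ is the one-dimensional marginal of the uniform distribution on the Euclidean ball of radius $j$. Since $\int\zeta=0$, this limit tends to zero as $j\to\infty$, which proves (ii).

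Thus $\sup_ye_f(y,r)\to0$. By Lemmas~\ref{lem:normed} and~\ref{lem:criterion} every blow-up is a normed space, and by (C) it is Euclidean.
\end{proof}

\section{A H\"older continuous metric tensor}\label{app:rate}

From now on (C) is assumed. The general strategy of comparing charts across scales goes back to Reifenberg and to Cheeger and Colding~\cite{cc}.

\subsection{Charts}

An \emph{$\e$-chart at $(x,r)$} consists of a norm $N$ on $\R^D$ and a Borel map $T:\{N\le2r\}\to X$ such that
\[
d(T0,x)\le\e r,\qquad|d(Tp,Tq)-N(q-p)|\le\e r,\qquad T_*\Leb=\text{const}\cdot m\ \text{ on }B(x,r).
\]
Let $\e(x,r)$ be the infimum of such $\e$, and put
\[
E(r)=r+\sup\{\e(x,s):x\in X,\ s\le r\}.
\]
The \emph{distortion} of a map $\Psi$ into $(\R^D,N)$ is $\sup|d(y,z)-N(\Psi z-\Psi y)|$. A chart has a Borel \emph{coordinate map} $\Psi$ on $B(x,r)$, chosen so that $d(T\Psi y,y)\le\e r$. Its distortion is at most $3\e r$, and $N(\Psi Tp-p)\le2\e r$.

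Call two measures on $\R^D$ \emph{$t$-close} if they have a coupling that moves no point farther than $t$. The next lemma uses coordinatewise rearrangement, as in~\cite{knothe}.

\begin{lemma}\label{lem:rearrange}
Let $t$ be small. Let $\varrho$ be a density on the unit cube with $\varrho\le1+t$ everywhere, and with $\varrho\ge1-t$ at distance more than $t$ from the boundary. Then $\varrho$ is $Ct$-close to a constant density.
\end{lemma}

\begin{proof}
For $j=1,\dots,D$ in turn, replace the density by its average on each line in direction $j$ whose coordinates $i>j$ lie in $(t,1-t)$. By induction, the density on such a line is at most $1+t$, and at least $1-Ct$ outside its two end pieces of length $t$. So the monotone rearrangement on the line moves points by $O(t)$. After these $D$ steps the density is $1+O(t)$ everywhere. A second pass, over all lines, makes it constant.
\end{proof}

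Charts can be built from coordinate maps. Let $N$ be close to $|\cdot|$, let $\Psi$ have small distortion $t$ on a large ball around $x$, and let $\Psi x=0$. Suppose that the restriction of $\Psi_*m$ to $[-4,4]^D$ is $t$-close to a constant density. Cut this cube into cubes of diameter at most $t$, and map each of them measurably onto the part of $m$ coupled with it. This is a $Ct$-chart at $(x,1)$.

In particular, $E(r)\to0$. Indeed, by Proposition~\ref{prop:euclid} the rescaled balls have maps $\Psi$ of distortion $o(1)$ for which the cubes of any fixed grid have asymptotically equal masses, and Lemma~\ref{lem:rearrange} applies. The same proposition shows that, after a linear change of variables, the norm of a chart tends to the Euclidean norm $|\cdot|$ as $\e,r\to0$. We always make this change. Subgradients of convex functions converge with the functions, so if $N\to|\cdot|$ then
\begin{equation}\label{eq:expand}
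N(v+w)=N(v)+\hat v\cdot w+o(|w|)\quad\text{for }|w|=o(|v|),\qquad\hat v=v/|v|.
\end{equation}

The next lemma is a version of John's rigidity theorem~\cite{john} for nearly Euclidean norms.

\begin{lemma}\label{lem:rigid}
Let $N,N'$ be norms sufficiently close to $|\cdot|$, and let $t$ be sufficiently small. If a Borel map $S$ from the Euclidean unit ball to $\R^D$ satisfies $|N(Sq-Sp)-N'(q-p)|\le t$, then $S$ is within $Ct$ of an affine map.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $N,N'\to|\cdot|$ and $t\to0$ along which the distance $M$ from $S$ to the affine maps satisfies $t=o(M)$. Up to translations, $S$ subconverges uniformly to an isometry, so $M\to0$. Absorb the best affine approximation into $N$. Then $S=\mathrm{id}+Mb$, where $b$ is bounded and at distance at least $1/2$ from the affine maps. By~\eqref{eq:expand},
\begin{equation}\label{eq:rigid}
(q-p)\cdot\big(b(q)-b(p)\big)=n(q-p)+o(1)
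\end{equation}
uniformly. Here $n(v)=|v|(N'-N)(v)/M$ for $\sqrt M\le|v|\le2$, and $n=0$ otherwise. The function $n$ is bounded by~\eqref{eq:rigid}.

Integrate~\eqref{eq:rigid} in $q$ against a test function $\chi$ such that $\int\chi=0$ and $\int q\chi$ is the $i$th basis vector. This expresses $b_i$, up to $o(1)$, as an affine function plus a convolution of $n$ with a smooth function. So $b$ subconverges uniformly to a smooth field for which the left side of~\eqref{eq:rigid} depends only on $q-p$. Differentiating along translations shows that each $\partial_jb$ has zero symmetric gradient. Thus $\partial_i\partial_jb_l$ is symmetric in $i,j$ and antisymmetric in $i,l$, so it vanishes. The limit is affine, a contradiction.
\end{proof}

\subsection{Transport in a chart}

We now work along a sequence in which the unit of length tends to zero. Suppose that $\e\to0$ and $N\to|\cdot|$. Suppose also that on a ball around $x_0$, containing all points and balls under consideration, we have maps $T,\Psi$ with
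\begin{equation}\label{eq:setting}
\text{distortion of }\Psi\le C\e,\qquad|\Psi Tp-p|\le C\e,\qquad T_*\Leb=\text{const}\cdot m,\qquad W(\mu_x^\rho,\mu_y^\rho)=d(x,y)+o(\e).
\end{equation}
The last condition follows from (K$_0$) when $\e=E(r)$ and the unit is at most $r$, because $r^2=o(E(r))$. Estimates are uniform for $\rho$ in compact subsets of $(0,\infty)$.

For a pair $x,y$ write $[u]=u(y)-u(x)$ and $v=[\Psi]$. Call a sequence of pairs \emph{long} if $d(x,y)/\e\to\infty$. Let $B_N$ denote balls of $N$. The set $T^{-1}B(x,\rho)$ lies between the balls $B_N(\Psi x,\rho\pm C\e)$. Therefore
\[
b_\rho:=\Delta_\rho\Psi=O(\e),\qquad\text{and}\qquad\|\mu_x^\rho-\mu_y^\rho\|_\TV\le C|v|\ \text{ for long pairs.}
\]
For Lipschitz $F$ on $\R^D$, with $\avg$ denoting the Lebesgue average, put
\[
I_\rho(F)=\avg_{p\in B_N(\Psi x,\rho)}\big(F(p+v)-F(p)\big)=\int_0^1\avg_{B_N(\Psi x+sv,\rho)}\partial_vF\,ds .
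\]

\begin{lemma}\label{lem:formula}
Consider long pairs and functions $F$ with $\Lip F\le1+o(1)$. Then
\[
[A_\rho(F\circ\Psi)]=I_\rho(F)+\hat v\cdot[b_\rho]+O(\e).
\]
If $I_\rho(F)\ge(1-o(1))|v|$, the error is $o(\e)$. Consequently, if $\Psi$ has distortion $t\le C\e$, then
\begin{equation}\label{eq:first}
\big|d(x,y)-N(v)-\hat v\cdot[b_\rho]\big|\le Ct|v|+o(\e).
\end{equation}
\end{lemma}

\begin{proof}
Let $G(p)=F(p)-\hat v\cdot p$. The error equals the difference between the values at $z=y$ and $z=x$ of $A_\rho(G\circ\Psi)(z)-\avg_BG$, where $B=B_N(\Psi z,\rho)$. Pulling back by $T$, we bound each value by
\[
C\e\big(\e+\osc_BG\big)+\avg_{p\in B}\ \sup_{|w|\le C\e}|G(p+w)-G(p)|=O(\e).
\]
If $I_\rho(F)\ge(1-o(1))|v|$, then $\nabla G\to0$ in $L^2(B_N(\Psi x+sv,\rho))$ for most $s$. Since $\nabla G$ is bounded, this holds for all $s$, and in $L^{D+1}$ as well. Morrey's inequality, at scales $\rho$ and $C\e$ respectively, shows that both terms are $o(\e)$.

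For~\eqref{eq:first}, take an optimal potential $f$. It is within $t$ of $F\circ\Psi$, where $F(p)=\inf_z\{f(z)+N(p-\Psi z)\}$. So $[A_\rho(F\circ\Psi)]=d(x,y)+O(t|v|)+o(\e)$. This forces $I_\rho(F)\ge(1-o(1))|v|$. Since $I_\rho(F)\le N(v)$, we obtain the upper bound on $d(x,y)$.

For the lower bound, take a linear functional $\xi\le N$ with $\xi(v)=N(v)$. Test $W$ with the 1-Lipschitz function $f_\xi=\inf_z\{\xi(\Psi z)+d_z\}$, which is within $t$ of $\xi\circ\Psi$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $\Psi'=\Psi+O(\e)$ and $N'\to|\cdot|$. Suppose that $|d(x,y)-N'([\Psi'])|\le t+o(\e)$ for all long pairs with $d(x,y)\to0$ in some ball. Then, in any smaller ball, the same bound with $2t$ in place of $t$ holds for pairs with $d(x,y)=O(\e)$.
\end{lemma}

\begin{proof}
Blow-ups at scale $\e$ are Euclidean. So there is $z$ with $\e\ll d(z,x)\ll1$ and $d(z,y)-d(z,x)=d(x,y)-o(\e)$. The triangle inequality for $N'$ then gives $d(x,y)\le N'([\Psi'])+2t+o(\e)$.

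For the reverse inequality take $z=T(\Psi x-\sqrt\e\,u)$, where $u$ is a unit vector along $[\Psi']$. By~\eqref{eq:expand}, $N'([\Psi'])=N'(\Psi'y-\Psi'z)-N'(\Psi'x-\Psi'z)+o(\e)$. This is at most $d(x,y)+2t+o(\e)$.
\end{proof}

\subsection{Improving the metric}

\begin{lemma}\label{lem:metric}
Let $r\to0$ and $\e=E(r)$, and take $r/10$ as the unit of length. For fixed $\theta<1/10$ and any points $x_0$, there are maps $\bar\Psi$ and norms $\bar N\to|\cdot|$ with distortion at most $C\theta^2\e+o(\e)$ on $B(x_0,\theta)$. The constant $C$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Start with an $\e$-chart at $(x_0,10)$ and its coordinate map, and replace the latter by its average $A_1\Psi=\Psi+b_1$. The new map, again called $\Psi$, satisfies~\eqref{eq:setting}. By~\eqref{eq:first}, \eqref{eq:expand}, and Lemma~\ref{lem:short}, there is $\tau=o(\e)$ such that
\begin{equation}\label{eq:bilip}
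|d(x,y)-N([\Psi])|\le C\e\,d(x,y)+\tau\quad\text{for all }x,y\in B(x_0,8).
\end{equation}
From here on, $v$, $b_\rho$, and $I_\rho$ refer to the new $\Psi$.

Let $\mathcal F$ consist of the functions $F$ on $\R^D$ that are $(1+C_1\e)$-Lipschitz for $N$ and for which $F\circ\Psi$ is within $2\tau$ of a 1-Lipschitz function on $B(x_0,8)$. If $C_1$ is large, then by~\eqref{eq:bilip} every 1-Lipschitz $f$ is represented in this way by
\[
F(p)=\inf_z\{f(z)+(1+C_1\e)N(p-\Psi z)\}.
\]
So $\sup_{\mathcal F}[A_\rho(F\circ\Psi)]=d(x,y)+o(\e)$. For long pairs, near-maximizers of this expression, and those of $I_\rho$, satisfy $I_\rho(F)\ge(1-o(1))|v|$. Lemma~\ref{lem:formula} gives
\begin{equation}\label{eq:sup}
d(x,y)=\sup_{\mathcal F}I_\rho+\hat v\cdot[b_\rho]+o(\e),\qquad1\le\rho\le2 .
\end{equation}

For $1/2\le\rho\le5/2$ define
\[
N_\rho(w)=\sup_{F\in\mathcal F}\ \avg_{B_N(0,\rho)}\partial_wF .
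\]
This is a seminorm, and $N_\rho\le(1+C_1\e)N$. The function representing $f_\xi$ is $\xi+O(\e)$ on $B_N(0,5)$, so the divergence theorem gives $N_\rho\ge(1-C\e)N$.

Let $x,y\in B(x_0,3\theta/2)$. Each ball $B_N(\Psi x+sv,\rho)$ lies between the balls $B_N(0,\rho\pm2\theta)$, and the three volumes agree within a factor $1+C\theta$. For $F\in\mathcal F$, the function $u_F=(1+C_1\e)N(v)-\partial_vF$ is nonnegative. Therefore
\[
(1-C\theta)\avg_{B_N(0,\rho-2\theta)}u_F\ \le\ (1+C_1\e)N(v)-I_\rho(F)\ \le\ (1+C\theta)\avg_{B_N(0,\rho+2\theta)}u_F .
\]
Take infima over $F$. The infima of the two averages are $O(\e\theta)$, so
\[
N_{\rho+2\theta}(v)-C\theta^2\e\ \le\ \sup_{\mathcal F}I_\rho\ \le\ N_{\rho-2\theta}(v)+C\theta^2\e .
\]
Now average over $\rho\in[1,2]$. Put $\bar N=\int_1^2N_\rho\,d\rho$ and $\bar\Psi=\Psi+\int_1^2b_\rho\,d\rho$. Since $N_\rho=(1+O(\e))N$, shifting the range of integration by $2\theta$ changes $\bar N(v)$ by only $O(\theta^2\e)$. Equations~\eqref{eq:sup} and~\eqref{eq:expand} thus give $d(x,y)=\bar N([\bar\Psi])+O(\theta^2\e)+o(\e)$ for long pairs. Lemma~\ref{lem:short} covers the other pairs.
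\end{proof}

\subsection{Improving the measure}

\begin{lemma}\label{lem:measure}
Let $r\to0$ and $\e=E(r)$, and let the unit of length be $o(r)$. Suppose that $\Psi$ has distortion $o(\e)$, for norms $N\to|\cdot|$, on balls around $x_0$ whose radii tend to infinity. Then $\e(x_0,1)=o(\e)$.
\end{lemma}

\begin{proof}
Assume $\Psi x_0=0$, and normalize $\sigma=\Psi_*m$ so that the unit cube has mass one. If $T$ is an $\e$-chart of fixed radius $s$ at bounded distance from $x_0$, then by Lemma~\ref{lem:rigid} the map $\Psi T$ is eventually within $C\e s$ of an affine map. In particular, \eqref{eq:setting} holds on any bounded ball after an affine reparametrization of $T$.

It also follows that, near any cube $Q$ of side $s$, the measure $\sigma$ is the image of a constant density under a map that moves points by at most $C\e s$. The preimage of $Q$ under this map lies between cubes of sides $s(1\pm C\e)$. For dyadic $s$, let $\sigma_s$ be the density obtained by averaging $\sigma$ over the dyadic cubes of side $s$. We conclude that, on bounded sets:
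\begin{enumerate}
\item[(i)] $\sigma$ and $\sigma_s$ are $C\e s$-close on each such cube, by Lemma~\ref{lem:rearrange};
\item[(ii)] $\sigma_{s/2}/\sigma_s=1+O(\e)$, and the values of $\sigma_s$ on adjacent cubes have ratio $1+O(\e)$.
\end{enumerate}
The constants do not depend on $s$. Along a subsequence, $(\sigma_s-1)/\e\to\phi_s$ for every $s$. Here $\phi_s$ is the cube average of $\phi_{s/2}$, and $|\phi_{s/2}-\phi_s|\le C$. So $\phi_s=O(\log(1/s))$ locally as $s\to0$, and $\phi_s$ converges to a distribution $\phi$ with
\begin{equation}\label{eq:martingale}
|\langle\phi-\phi_s,\chi\rangle|\le Cs\,\Lip(\chi)\cdot\Leb(\text{cubes of side $s$ on which $\chi$ is not constant}).
\end{equation}

Fix $\rho$. The ball $B(x,\rho)$ lies between the preimages under $\Psi$ of the balls $B_N(\Psi x,\rho\pm o(\e))$. By (i),
\[
b_\rho(x)/\e=\avg_{|z|\le\rho}z\,\phi_s(\Psi x+z)+O(s)+o(1).
\]
So these averages converge locally uniformly, as $s\to0$, to a vector field $w_\rho$. Equation~\eqref{eq:first} with $t=o(\e)$ says that $\hat v\cdot[b_\rho]=o(\e)$. Hence $(q-p)\cdot(w_\rho(q)-w_\rho(p))=0$, and $w_\rho$ has zero symmetric gradient. As $\rho\to0$, $w_\rho/\rho^2\to\nabla\phi/(D+2)$ in distributions. Therefore $\phi$ is affine.

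Apply~\eqref{eq:martingale} to the indicator of a dyadic cube $Q$, smoothed in a boundary layer of width $s'\to0$. The errors are $O(s'\log(1/s'))$. So if $Q$ has side $s$, the value of $\phi_s$ on $Q$ is the average of $\phi$ over $Q$. By (ii) for large $s$, the affine function $\phi$ is constant, and by our normalization it is zero. Thus $\sigma_s=1+o(\e)$ locally.

By (i) and Lemma~\ref{lem:rearrange}, the restriction of $\sigma$ to $[-4,4]^D$ is $(C\e s+o(\e))$-close to a constant density. As $s$ is arbitrary, this gives an $o(\e)$-chart.
\end{proof}

\begin{proposition}\label{prop:decay}
There is $\alpha\in(0,1/2]$ such that $E(r)\le Cr^\alpha$ for small $r$.
\end{proposition}

\begin{proof}
We claim that for some $\vartheta\le1/4$, we have $\e(x,\vartheta r)\le E(r)/2$ for all $x$ and all small $r$. Then $E(\vartheta r)\le\frac34E(r)$, and the proposition follows.

If the claim fails, take $\theta_j\to0$ and $\vartheta_j=\theta_j^{3/2}/10$. Choose a counterexample $(x_j,r_j)$ for $\vartheta_j$, with $r_j$ so small that Lemma~\ref{lem:metric} gives distortion at most $C\theta_j^2E(r_j)$, with norms tending to $|\cdot|$. In the unit $\vartheta_jr_j$, this is distortion $C\theta_j^{1/2}E(r_j)$ on a ball of radius $\theta_j^{-1/2}$. Lemma~\ref{lem:measure} gives $\e(x_j,\vartheta_jr_j)=o(E(r_j))$, a contradiction.
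\end{proof}

\subsection{Coordinates}

\begin{proposition}\label{prop:holder}
Every point of $X$ has a neighborhood that is bi-Lipschitz to an open subset of $\R^D$. In these coordinates, $d$ is locally the length metric of a $C^\alpha$ Riemannian metric $g$, and $m=e^{\phi}dp$ with $\phi\in C^\alpha$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rigid}, the norms of $Cr^\alpha$-charts at $(x,r)$ and $(x,r/8)$ are linearly equivalent within a factor $1+Cr^\alpha$. These errors are summable over scales, and the norms tend to a Euclidean one. So there are $Cr^\alpha$-charts with $N=|\cdot|$. Let $\Psi_{x,r}$ be their coordinate maps.

Fix $x_0$ and small $\theta,r_*$, and put $r_j=\theta^jr_*$. Let $u_0=\Psi_{x_0,4r_*}$. Let $u_{j+1}(y)$ be the $m$-average of $u_j$ with weight $\chi(d_y/r_j)$, where $\chi\ge0$ is smooth, equal to one near zero, and supported in $[0,1/4]$. We show by induction that, for $x\in B(x_0,r_*)$,
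\begin{equation}\label{eq:induction}
|u_j-L_{x,j}\Psi_{x,r_j}|\le Mr_j^{1+\alpha}\quad\text{on }B(x,r_j),
\end{equation}
where $L_{x,j}$ is affine with singular values in $[1/2,2]$. For $j=0$ this is Lemma~\ref{lem:rigid}.

Assume~\eqref{eq:induction} and $Mr_*^\alpha\le1$. Computing the average in the chart, we get
\[
u_{j+1}=(L_{x,j}+w)\circ\Psi_{x,r_j}+O(r_j^{1+\alpha})\quad\text{on }B(x,r_j/2).
\]
Here $w$ is a Euclidean mollification of the remainder in~\eqref{eq:induction}, so $|\nabla^iw|\le CMr_j^{1+\alpha-i}$. On $B(x,r_{j+1})$, Lemma~\ref{lem:rigid} shows that $\Psi_{x,r_j}$ is within $Cr_j^{1+\alpha}$ of an isometric image of $\Psi_{x,r_{j+1}}$. Replacing $w$ by its first-order Taylor polynomial gives~\eqref{eq:induction} for $j+1$ with error $C(M\theta^2+1)r_j^{1+\alpha}$. This is at most $Mr_{j+1}^{1+\alpha}$ if we first choose $\theta$ small and then $M$ large. The singular values change by $O(Mr_j^\alpha/\theta)$, and the sum of these changes is small if $r_*$ is small.

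Since $u_{j+1}-u_j=O(r_j^{1+\alpha})$, the maps $u_j$ converge to a map $\Phi$. For $x$ near $x_0$ and small $r$, it is within $Cr^{1+\alpha}$ of an affine image of $\Psi_{x,r}$ on $B(x,r)$. Hence
\[
d(y,z)=|\Phi z-\Phi y|_{g_{x,r}}+O(r^{1+\alpha})\quad\text{on }B(x,r)
\]
for uniformly nondegenerate inner products $g_{x,r}$. In particular, $\Phi$ is bi-Lipschitz near $x_0$. Its image is $Cr^{1+\alpha}$-dense in a ball of radius $cr$ around $\Phi x$. So no ball disjoint from the image can touch it at $\Phi x$, and the image contains a neighborhood of $\Phi x_0$.

Comparing overlapping balls of comparable radii gives $g_{x,r}=g(x)+O(r^\alpha)$ with $g\in C^\alpha$. Likewise, the mean densities of $\Phi_*m$ on such balls agree within a factor $1+Cr^\alpha$, so $\Phi_*m$ has a positive $C^\alpha$ density. Since $X$ is geodesic, $d$ is locally the length metric of $g$.
\end{proof}

\section{The field equation}\label{app:einstein}

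\subsection{Linearizing Ollivier curvature}

Consider the metric $\delta_{ij}+h_{ij}$ and the measure $e^{a\cdot p+\varphi}dp$ on $\{|p|<10\}$, where $|a|\le1$. Let $w_a(z)$ be $e^{a\cdot z}$, normalized to be a probability density on the unit ball, and let $\bar z$ be its barycenter. For a unit vector $v$, define
\begin{align*}
H(p,q)&=\frac1{2|q-p|}\int_0^1h_{p+s(q-p)}(q-p,q-p)\,ds,\\
b(x)&=\int_{|z|<1}(z-\bar z)\,\varphi(x+z)\,w_a\,dz-\int_{|z|=1}(z-\bar z)\,H(x,x+z)\,w_a\,dS,\\
\Lambda_a(h,\varphi)&=\int_{|z|<1}H(z,z+v)\,w_a\,dz-H(0,v)+v\cdot\big(b(v)-b(0)\big).
\end{align*}
The functional $\Lambda_a$ is linear and bounded in the supremum norm, and it vanishes on constants. Moreover, $\|\Lambda_a-\Lambda_0\|\le C|a|$.

\begin{lemma}\label{lem:linear}
Let $\beta=\min\{\alpha/2,1/(2D+2)\}$. If $\|h\|_{C^\alpha}+\|\varphi\|_\infty\le\e$ with $\e$ small, then
\[
W(\mu_0^1,\mu_v^1)-d(0,v)=\Lambda_a(h,\varphi)+O(\e^{1+\beta}).
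\]
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $O(\e^{1+\beta})$. A geodesic from $p$ to $q$ has Euclidean length at most $(1+C\e)|q-p|$. So it is within $C\sqrt\e$ of the segment, and so is its tangent in $L^2$. Hence $d(p,q)\approx|q-p|+H(p,q)$. It follows that $\mu_x^1$ is within $C\e$, in total variation, of the translate of $w_a$ to $x$, and that its barycenter is $\approx x+\bar z+b(x)$.

Let $W_0$ be the Euclidean transportation distance between $\mu_0^1$ and $\mu_v^1$. Under a plan that is optimal for either $W$ or $W_0$, the mean of $|q-p|-v\cdot(q-p)$ is $O(\e)$. So the mean distance from $q-p$ to the ray $[0,\infty)v$ is $O(\sqrt\e)$. When $q-p$ lies on this ray, $H(p,q)=\psi(q)-\psi(p)$, where $\psi$ is the primitive of $\frac12h(v,v)$ in the direction $v$ that vanishes on $v^\perp$. Both $H$ and $\psi$ have $C^\alpha$ norm $O(\e)$. For both plans, therefore, the mean of $H$ is $\approx\int\psi\,d(\mu_v^1-\mu_0^1)\approx\int H(z,z+v)w_a\,dz$. Thus
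\[
W\approx W_0+\int H(z,z+v)\,w_a\,dz .
\]

It remains to show that $W_0\approx1+v\cdot(b(v)-b(0))$. Testing with $v\cdot p$ gives the lower bound. For the upper bound, write an optimal Euclidean potential as $v\cdot p+u$, so that $|\nabla u|^2\le-2\partial_vu$. Since $u(z+v)\le u(z)$, the integral $\int u\,d(\mu_v^1-\mu_0^1)$ is at most $C\e$ times the sum of the oscillations of $u$ on the two balls. From $W_0\ge1-C\e$ we get
\[
\int_0^1\int_{|z|<1}|\nabla u|^2(z+sv)\,dz\,ds\le C\e .
\]
Choosing $s$ within $\sqrt\e$ of $0$ and of $1$, we find $\int|\nabla u|^2\le C\sqrt\e$ on both balls. As $|\nabla u|\le2$, Morrey's inequality bounds the oscillations by $C\e^{1/(2D+2)}$.
\end{proof}

Let $\Delta$ now denote the Euclidean Laplacian, and sum over repeated indices. Put
\[
\mathcal G_j=\partial_j\big(2\varphi-\tfrac12\tr h\big)-\partial_ih_{ij},\qquad\mathcal R_{ij}=-\tfrac12\big(\Delta h_{ij}+\partial_i\mathcal G_j+\partial_j\mathcal G_i\big).
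\]
The potential of the measure $e^\varphi dp$ is $V=-\varphi+\frac12\log\det g$. So $\mathcal R(h,\varphi)$ is the linearization of $\Ric+2\Hess V$ at the flat metric.

Suppose that $h$ and $\varphi$ are polynomials of degree at most two, and that $a=0$. The second moments of the unit ball are $\delta_{ij}/(D+2)$. The fourth moments of the unit sphere are $(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/(D(D+2))$. They give $b=\mathcal G/(2(D+2))$, and they show that the first two terms of $\Lambda_0$ add up to $\Delta h(v,v)/(4(D+2))$. Hence, for such polynomials,
\begin{equation}\label{eq:quadratic}
\Lambda_0(h,\varphi)=-\frac{\mathcal R(v,v)}{2(D+2)} .
\end{equation}

\subsection{An averaged curvature estimate}

We use harmonic coordinates~\cite{deturck} for the measure $e^{-2V}\vol_g$. In a chart from Proposition~\ref{prop:holder}, solve $\partial_i(e^{2\phi}(\det g)^{-1/2}g^{ij}\partial_ju)=0$ on a small ball with linear boundary values. By the Schauder estimates~\cite[Ch.~8]{gt}, the solutions form $C^{1,\alpha}$ coordinates. In them we still have $g,\phi\in C^\alpha$, and
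\begin{equation}\label{eq:gauge}
\partial_i\big(e^{2\phi}(\det g)^{-1/2}g^{ij}\big)=0 .
\end{equation}

Suppose that $g,\phi\in C^\sigma$ locally, where $\alpha\le\sigma<2$ and $\sigma\ne1$. Here $C^\sigma$ means $C^{1,\sigma-1}$ if $\sigma>1$. Put $\sigma'=\sigma(1+\beta/3)$.

Fix a point $p_0$. By an affine change of coordinates, move it to the origin and make $g(0)$ the identity. If $\sigma>1$, make a further quadratic change so that $\partial g(0)=0$. In these \emph{normalized} coordinates,
\[
g_{ij}=\delta_{ij}+h_{ij},\qquad m=\text{const}\cdot e^{a\cdot p+\varphi}dp,\qquad h,\varphi=O(|p|^\sigma),
\]
with $a$ bounded, and $a=0$ if $\sigma<1$. For a test function $\eta$, write $\eta_t(p)=t^{-D}\eta(p/t)$. All estimates below are locally uniform in $p_0$, and uniform for $\eta$ in bounded subsets of $C_c^\infty$.

Let $r=t^{1+\sigma\beta/3}$ with $t$ small. For $|x|\le Ct$, apply Lemma~\ref{lem:linear} at scale $r$ to the pair $x,x+rv$, with $\e=Ct^\sigma$. This gives
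\[
\Lambda_{ra}\big(h(x+r\,\cdot),\varphi(x+r\,\cdot)\big)=-(1+o(1))\,\kappa_r(x,x+rv)+O(t^{\sigma(1+\beta)}).
\]
Integrate against $\eta_t(x)\,dx$. By linearity, $h$ and $\varphi$ are replaced by mollifications whose $j$th derivatives are $O(t^{\sigma-j})$. Replacing these by their second-order Taylor polynomials costs $O(r^3t^{\sigma-3})$. After dropping the constant terms, replacing $\Lambda_{ra}$ by $\Lambda_0$ costs $O(r^2t^{\sigma-1})$. Now use~\eqref{eq:quadratic} and divide by $r^2$. Since $rt^{\sigma-3}=r^{-2}t^{\sigma(1+\beta)}=t^{\sigma'-2}$ and $v$ is arbitrary,
\begin{equation}\label{eq:averaged}
\big|\langle\mathcal R_{ij}(h,\varphi)-\lambda\delta_{ij},\eta_t\rangle\big|\le C\big(t^{\sigma'-2}+t^{\sigma-1}\big)+
\begin{cases}O(1)&\text{under (K$_0$)},\\ o(1)&\text{under (K)}.\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:space}}

Part (a) is in Proposition~\ref{prop:euclid}.

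For part (b), suppose that $\sigma'<2$ and $\sigma'\ne1$. We show that $g,\phi\in C^{\sigma'}$. Iterating from $\sigma=\alpha$, and decreasing exponents where needed, then gives every exponent below $2$.

The quadratic change of coordinates alters $g$ and $\phi$ by affine functions plus $O(|p|^2)$, and $\mathcal R$ annihilates affine functions. So~\eqref{eq:averaged} gives $\langle\mathcal R(g,\phi),\eta_t\rangle=O(t^{\sigma'-2})$ after the affine change alone. That change preserves~\eqref{eq:gauge}. Expanding~\eqref{eq:gauge} around $p_0$ shows that $\mathcal G(g,\phi)$ is the divergence of a tensor of size $O(|p|^{2\min(\sigma,1)})=O(|p|^{\sigma'})$. Hence
\begin{equation}\label{eq:laplace}
\langle\Delta u,\eta_t\rangle=O(t^{\sigma'-2})
\end{equation}
for each component $u$ of $g$, where $\Delta$ is the Laplacian of the constant metric $g(p_0)$.

We claim that~\eqref{eq:laplace} for all $p_0$, together with $u\in C^\sigma$, implies $u\in C^{\sigma'}$. Let $\zeta^{p_0}$ be a mollifier with a fixed profile, radial for $g(p_0)$. By Newton's theorem, $\zeta_t^{p_0}-\zeta_{t/2}^{p_0}=t^2\Delta\eta_t$ for a compactly supported $\eta$. Applying~\eqref{eq:laplace} to translates and derivatives of $\eta$, we get
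\[
\big|\nabla^j(u*\zeta_t^{p_0}-u*\zeta_{t/2}^{p_0})(p)\big|\le Ct^{\sigma'-j}\quad\text{for }|p-p_0|\le t .
\]
Summing the case $j=2$ over scales above $t$ gives $|\nabla^2(u*\zeta_t^{p_0})|\le Ct^{\sigma'-2}$ on this ball. Summing the case $j=0$ over scales below $t$, with $p$ as the center, gives $|u(p)-u*\zeta_t^p(p)|\le Ct^{\sigma'}$. Replacing $\zeta^p$ by $\zeta^{p_0}$ costs $O(t^{2\min(\sigma,1)})$. So $u$ is within $Ct^{\sigma'}$ of an affine function on every ball of radius $t$. This is Campanato's characterization of $C^{\sigma'}$~\cite{campanato}, and the claim follows.

Thus $g\in C^{\sigma'}$. The identity $\partial_j\mathcal G_j=2\Delta\phi-\frac12\Delta\tr g-\partial_i\partial_jg_{ij}$ now gives~\eqref{eq:laplace} for $u=\phi$, so $\phi\in C^{\sigma'}$ as well. This proves (b).

For part (c), take $\sigma\in(1,2)$ with $\sigma'>2$. Since $g,V\in C^1$, the tensor $S=\Ric+2\Hess V-\lambda g$ is a well-defined distribution. In normalized coordinates, it differs from $\mathcal R(h,\varphi)-\lambda\delta$ by first derivatives of functions of size $O(|p|^{2\sigma-1})$, and by functions of size $O(|p|^{\sigma-1})$. So~\eqref{eq:averaged} gives $\langle S_{ij},\eta_t\rangle\to0$ as $t\to0$. The changes of coordinates preserve bounded families of test functions. In the fixed harmonic chart, therefore, the mollifications of $S$ tend to zero locally uniformly, and $S=0$.

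Condition~\eqref{eq:gauge} reads $g^{ij}\Gamma^k_{ij}=-2g^{kl}\partial_lV$. With this relation, $S=0$ takes the form
\[
g^{kl}\partial_k\partial_lg_{ij}=Q_{ij}(g,\partial g)
\]
with $Q$ smooth, as in~\cite{deturck}. The Schauder estimates show that $g$ is smooth, and then so is $V$. Transition maps between the charts solve a linear elliptic equation with smooth coefficients, so they are smooth too.\qed

\section{From spaces to graphs}\label{app:graphs}

\subsection{Proof of Theorem~\ref{thm:graphs}}

The lower bound in (V) bounds the number of disjoint balls of any fixed radius. As the graphs are connected, it also bounds their diameters. By Gromov's theorem, a subsequence converges to a compact metric measure space $X$, which is geodesic because $\e_n\to0$. Condition (V) passes to the limit for $r<r_0$. Spheres in $X$ are therefore null, and (K) and (C) pass to the limit for $r,d(x,y)\in(0,r_0)$. Theorem~\ref{thm:space}, applied with $r_0/2$, shows that $X$ is a soliton.

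Conversely, on a soliton we have~\eqref{eq:alp} and $c_r(x)=c_D+O(r)$. So for $\omega(s)=\sqrt s$, suitable $v_1,v_2$, and small $r_0$, the three constraints hold strictly.

With probability tending to one, every point of $M$ is within $C(\log n/n)^{1/D}=o(\e_n)$ of a node. Following geodesics then gives $d_M\le d_G\le(1+o(1))d_M+\e_n$. The empirical measure converges to $m$, so the RGGs converge to $M$. For each fixed $\delta>0$, the quantities in the constraints converge uniformly for $r,d(x,y)\in[\delta,r_0]$. The RGGs are thus $\delta$-admissible with probability tending to one, and a diagonal argument provides $\delta_n$.\qed

\subsection{Proof of Theorem~\ref{thm:ensemble}}

By Theorem~\ref{thm:graphs} and its proof, all $\delta_n$-admissible graphs are within $o(1)$ of solitons that satisfy (V) for $r<r_0$. Choose such a soliton $M_n$, depending only on the isomorphism class of $G_n$. There is a map $\Psi$ from the nodes to $M_n$ that changes distances by $o(1)$, and whose image measure $\nu$ is within $o(1)$ of $m$ in the Prokhorov distance.

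Sample $x_1,\dots,x_n$ independently from $m$. Condition (V) bounds the covering numbers of $M_n$ uniformly, so the empirical measure $\nu'$ is also within $o(1)$ of $m$, in probability.

Fix a small $t>0$, and let $S^t$ be the $t$-neighborhood of a nonempty closed set $S$. Either $S^{3t}=M_n$, or $S^{3t}\setminus S^t$ contains a ball of radius $t/2$, whose mass is at least $v_1(t/2)^D$. In both cases $\nu(S)\le\nu'(S^{4t})$, simultaneously for all $S$, with probability tending to one. Hall's theorem then gives a permutation $\pi$ with $d(\Psi i,x_{\pi(i)})\le4t$ for all $i$. Let $t\to0$ slowly.

Finally, relabel the pairs $(i,x_{\pi(i)})$ by an independent uniform permutation. This preserves the law of $G_n$, and it makes the relabeled points independent samples given $M_n$. This proves~\eqref{eq:coupling}.

For fixed $t$, the fraction of pairs linked in the RGG with threshold $t$ is at least $v_1t^D-o(1)$. By the annular bound in Appendix~\ref{app:blowup}, the fraction of pairs whose distance is within $\eta$ of $t$ is at most $C_t\eta^a+o(1)$. Together with~\eqref{eq:coupling}, this proves the last assertion for fixed $t$, and a diagonal argument provides $t_n$.\qed

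\end{document}
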